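# Proof of a rigid amorphous phase induced by rigidity self-organization in a three-dimensional network forming fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-dimensional lattice fluid with bonds of finite range is studied in the grand canonical ensemble, with every stressed configuration rejected. It is proved that cooling leads from a floppy phase to an intermediate phase whose bond network has no Bragg peaks. In this phase the probability of a macroscopic rigid cluster stays strictly between zero and one in the thermodynamic limit. More than half of the bonds can each destroy that cluster, and a few random bonds create it when it is absent. The onset is located within 1% in the bond activity. These properties were previously known from simulations and mean-field models.

## I. Introduction

Rigidity theory relates the formation of a glass to the balance between constraints and degrees of freedom [1]. Thorpe *et al.* [2] proposed that a network can organize itself to avoid redundant constraints, and thus be rigid without stress over a range of coordinations. Huerta and Naumis [3] carried this idea to an associating fluid. In grand canonical simulations of two-dimensional disks, they found that rejecting stressed configurations produces a glass-like state whose floppy modes follow Maxwell counting.

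Later work asked whether such a state exists in equilibrium. An intermediate phase was found on random graphs [4]. Chubynsky, Brière and Mousseau [5] simulated equilibrated stress-free networks on the triangular lattice, and saw rigidity percolate with a probability between zero and one. The same authors conjectured that every percolating network has bonds whose removal destroys percolation, and that finitely many insertions make any other network percolate [6].

These results do not settle the thermodynamic limit in finite dimension. On hierarchical lattices the intermediate phase is only a crossover [7]. The connectivity analog, a gas of forests, never percolates on the square lattice, although it does in three dimensions [8]. The rigorous results on random rigidity known to us concern independent bonds or graphs without spatial structure [9].

In this work we prove that self-organization produces a rigid amorphous phase in a three-dimensional model of finite range, and we establish both conjectures for that model. Stress is decided by the exact criterion, where Ref. [3] used a local rule. The proof treats a rigid cluster as a domain in a random field, following Imry and Ma and the multiscale arguments of Chalker and of Fisher, Fröhlich and Spencer [10]. Two new steps make this possible. We remove the floppy modes by a completion whose fluctuations can be controlled, and we show that stress avoidance gives rigid clusters a surface tension.

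Section II presents the model and the result. Section III bounds the fluctuations, Section IV obtains the surface tension, and Section V proves the transition. Section VI contains the conclusions.

## II. Model

Divide a periodic box $\Lambda$ into $L^3$ cubic cells, with $L\ge4$ a power of two. Cell $x$ holds a set $V_x$ of $K$ rigid molecules, so there are $N=KL^3$ in all. Each molecule has six degrees of freedom. A bond is a bar between generic points of two molecules.

A pair $e$ of molecules has activity $z_e=\lambda/K$ if both are in one cell, and $z_e=\varepsilon\lambda/K$ if their cells share a face. Other pairs cannot bond. In terms of the reduced temperature, $\lambda\propto e^{1/T^*}$.

A network $I$ has $n_e$ bars on the pair $e$ and $|I|$ bars in total. Let $n(U)$ count the bars inside a set $U$ of molecules, and $n(U,U')$ those between two disjoint sets. The Maxwell count is
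$$H(U)=6|U|-n(U).$$
By the theorems of Tay and Nash-Williams [11], $I$ is free of stress exactly when $H(U)\ge6$ for every nonempty $U$, or equivalently when $I$ is a union of six forests. These networks are the independent sets of a matroid. We give each of them the weight $\prod_e z_e^{n_e}/n_e!$, reject all others, and denote averages by $\langle\cdot\rangle$.

A set $R$ is *rigid* if $H(R)=6$. Rigid sets are connected. The function $H$ is submodular:
$$H(U\cup U')+H(U\cap U')\le H(U)+H(U').$$
Hence two intersecting rigid sets have rigid union and intersection, and the maximal rigid sets, called *clusters*, partition the molecules.

Put $d_e=1$ if the ends of $e$ lie in different clusters, and $d_e=0$ otherwise. A bar can be added on $e$ exactly when $d_e=1$. Comparing weights gives the usual balance between insertion and deletion,
$$\Big\langle\sum_{e\in I}g(e,I-e)\Big\rangle=\Big\langle\sum_e z_ed_e\,g(e,I)\Big\rangle \tag{1}$$
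for any function $g$. The sum on the left runs over bars.

A network *percolates* if some cluster has more than $N/2$ molecules. Let $\Pi_L$ be the probability of this event. "With high probability" will mean with probability tending to one as $L\to\infty$.

**Theorem.** *Fix $\varepsilon>0$ small enough and then $K$ large enough. The following holds for every $\lambda>0$.*

*(a) With high probability, every rigid set has either at most $K(\ln L)^{33}$ or at least $0.59N$ molecules.*

*(b) If $\lambda\le11.9$, then $\Pi_L\to0$. If $\lambda>12.1$, then*
$$1-\frac{12.1}{\lambda}\le\liminf_{L\to\infty}\Pi_L\le\limsup_{L\to\infty}\Pi_L\le1-\frac7{\lambda+7}.$$

*(c) With high probability, if the network percolates, it has at least $3.5N$ bars such that removing any one of them leaves no cluster larger than $K(\ln L)^{33}$. Conversely, add bars to an equilibrium network one at a time, with probabilities proportional to $z_ed_e$, until it percolates. For each fixed $j\ge0$, more than $j$ bars are needed with probability at most $(12.1/\lambda)^{j+1}+o(1)$.*

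*(d) The structure factor of any local observable is bounded at nonzero wave vectors, uniformly in $L$. For $\lambda>1$, the mean coordination $\langle r\rangle=2\langle|I|\rangle/N$ satisfies*
$$12-\frac{42}{\ln\lambda}-\frac{12}N\le\langle r\rangle\le12(1-e^{-2\lambda}).$$

The phase thus begins strictly below the Maxwell value $\langle r\rangle=12$, and reaches that value as $T^*\to0$.

Below, $C$ denotes constants independent of $\varepsilon,K,\lambda,L$. In Sections III and IV, $o(\cdot)$ refers to $K\to\infty$ at fixed $\varepsilon$, uniformly in $\lambda$ and $L$.

## III. Fluctuations of a self-organized network

**Two matroid inequalities.** For a matroid with $m$ elements, the sum over independent sets $\sum_I t_0^{m-|I|}\prod_{e\in I}z_et_e$ is a Lorentzian polynomial. In particular, it is log-concave for positive arguments [12,13]. Our weights follow by allowing $M$ bars of activity $z_e/M$ on each pair and letting $M\to\infty$. Setting $t_0=1$ and bounding the logarithm by its tangent plane gives
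$$\Big\langle\prod_e t_e^{n_e}\Big\rangle\le\exp\sum_e\langle n_e\rangle(t_e-1),\qquad t_e\ge0. \tag{2}$$

Next, pad $I$ to a set $B$ of size $m$, using a uniformly chosen subset of $m$ dummy elements, as in Ref. [14]. The generating polynomial of $B$ is the polarization of the previous one, and is again Lorentzian [13]. Let $J$ be $B$ minus a uniformly chosen element, and write $\operatorname{Ent}g=\langle g\ln g\rangle-\langle g\rangle\ln\langle g\rangle$. For such laws, Cryan, Guo and Mousa [15] proved that
$$\operatorname{Ent}\langle g\mid J\rangle\le(1-1/m)\operatorname{Ent}g\qquad(g>0).$$

By the chain rule and the variational formula for entropy, $\operatorname{Ent}g\le m\langle g\ln(g/g_0)-g+g_0\rangle$ for every positive function $g_0$ of $J$. Take $g=e^{F(I)}$, and let $g_0$ be $e^F$ evaluated on the true bars of $J$. Removing a dummy contributes nothing, so
$$\operatorname{Ent}e^F\le\Big\langle e^{F(I)}\sum_{e\in I}\psi\big(F(I-e)-F(I)\big)\Big\rangle,\qquad\psi(u)=e^u-u-1. \tag{3}$$

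**Bars between cells are few.** Write $\langle n(V_x,V_y)\rangle=\mu K$ for neighbouring cells. Consider the spanning trees made of one tree in each cell and $L^3-1$ fixed connecting pairs. By Cayley's formula, their total weight is at least $\lambda^{N-1}(\varepsilon/K^2)^{L^3}$, which exceeds $\lambda^{N-1}e^{-N}$ for large $K$.

Any six such trees form a stress-free network, and a network arises in at most $\prod_e6^{n_e}/n_e!$ ways. The partition function is therefore at least $\lambda^{6N-6}(6e)^{-6N}$. Let $n_{\rm out}$ count the bars between cells. Dropping the stress constraint in the numerator of the average, we get
$$\big\langle\varepsilon^{-n_{\rm out}}\lambda^{6N-6-|I|}\big\rangle\le e^{3.5N}(6e)^{6N}\le e^{21N}.$$

For $\lambda>1$, Jensen's inequality gives $\mu\le7/\ln(1/\varepsilon)$ and the lower bound on $\langle r\rangle$ in (d). For $\lambda\le1$, Eq. (1) gives $\mu\le\varepsilon$. Thus $\mu$ is small when $\varepsilon$ is, at every temperature.

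Deleting bars never creates stress, so a molecule $v$ is isolated with probability at least $\exp(-\sum_{e\ni v}z_e)\ge e^{-2\lambda}$. Applying $H\ge0$ to the non-isolated molecules gives the upper bound on $\langle r\rangle$.

**Completion.** Floppy modes add a volume term to $H$, which would hide any surface effect. We remove them using the insertion process of Ref. [2].

Starting from $I$, propose bars at Poisson rates $\rho_e=z_e$ inside cells and $\rho_e=K^{-1/2}z_e$ between cells. Accept those that create no stress. The process ends with $6N-6$ bars. Let $\nu_e(I)$ be the mean number accepted on $e$, and put $b_e=n_e+\nu_e$. Define $H_b$ as $H$, with $b$ in place of $n$. Applying the stress criterion to the complement of a set $W$ gives
$$\sum_{e\text{ meeting }W}b_e\ge6|W|\qquad\text{if }|W|<N. \tag{4}$$

Few bars are added between cells. If the proposals inside a cell form $i$ connected components, these merge at rate at least $\lambda(i-1)/2$. Six successive spanning trees, which make the cell rigid, are thus proposed in mean time at most $12(1+\ln K)/\lambda$. Proposals between two neighbouring cells arrive independently, at rate $\varepsilon\lambda K^{1/2}$. At most six are accepted once both cells are rigid. Hence, for every $I$,
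$$\nu(V_x,V_y)\le24\varepsilon K^{1/2}(1+\ln K)+6=o(K). \tag{5}$$

Define the *charge* of a cell by
$$q_x=6K-\frac6{L^3}-b(V_x)-\frac12\sum_{y\sim x}b(V_x,V_y).$$
Then $\sum_xq_x=0$, $\langle q_x\rangle=0$ and $|q_x|\le CK$. For a set $A$ of cells, let $V_A$ be its molecules and $q(A)$ its total charge. Let $\partial A$ be the set of faces $(x,y)$ with $x\in A$ and $y\notin A$. From the definitions,
$$H_b(V_A)\ge q(A)+\frac12\sum_{\partial A}b(V_x,V_y). \tag{6}$$

**A Gaussian bound.** Call $F_x$ *local* if it depends only on bars within a fixed distance of $x$, and changes by at most a fixed amount when one bar is added. Suppose that each $F_x$ is either local or equal to $q_x$, and that $|s_x|\le1$. We claim that
$$\ln\Big\langle\exp\sum_xs_x(F_x-\langle F_x\rangle)\Big\rangle\le CK^{3/2}\sum_xs_x^2. \tag{7}$$

The charges are not local, and we control them through a reciprocity. Let $I_t$ be $I$ together with all proposals up to time $t$, and let $\operatorname{rk}$ be the matroid rank. For new bars on the pairs $e$ and $f$, put
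$$\delta_{fe}=\rho_e\int_0^\infty\mathbb E\big[\operatorname{rk}(I_t+e)+\operatorname{rk}(I_t+f)-\operatorname{rk}I_t-\operatorname{rk}(I_t+e+f)\big]dt\ \ge0,$$
where $\mathbb E$ averages over the proposals.

A proposal is accepted exactly when it raises the rank. So $\delta_{fe}=\nu_e(I)-\nu_e(I+f)$ if $d_f=1$, and $\delta_{fe}=0$ otherwise. It follows that
$$\sum_e\delta_{fe}=d_f,\qquad\rho_f\delta_{fe}=\rho_e\delta_{ef}.$$
For any numbers $\phi_e$, Jensen's inequality now gives
$$\sum_f\rho_f\Big(\sum_e\delta_{fe}\phi_e\Big)^2\le\sum_{e,f}\rho_e\delta_{ef}\phi_e^2=\sum_e\rho_ed_e\phi_e^2. \tag{8}$$

Put $F=\sum_xs_xF_x$. Let $w_e$ be the sum of $s_x^2$ over the cells within a suitable fixed distance of $e$. Up to a constant, the charges contribute $\sum_e\phi_eb_e$ to $F$, with $\phi_e^2\le\min(1,w_e)$. Adding an allowed bar $f$ changes this part by $\phi_f-\sum_e\delta_{fe}\phi_e$. It changes the local part by at most $C\sqrt{w_f}$. The total change $\Delta_fF$ is therefore bounded, and (8) gives
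$$\sum_fz_fd_f(\Delta_fF)^2\le CK^{1/2}\sum_ez_ed_ew_e.$$

For $0\le t\le1$, use (3), then (1), then this estimate, and then (1) again:
$$\operatorname{Ent}e^{tF}\le Ct^2\Big\langle e^{tF}\sum_fz_fd_f(\Delta_fF)^2\Big\rangle\le Ct^2K^{1/2}\Big\langle e^{tF}\sum_{e\in I}w_e\Big\rangle.$$
The absence of stress gives $\sum_{e\in I}w_e\le CK\sum_xs_x^2$. The derivative of $t^{-1}\ln\langle e^{tF}\rangle$ equals $\operatorname{Ent}e^{tF}/(t^2\langle e^{tF}\rangle)$. Integrating it from $0$ to $1$, as in Herbst's argument, proves (7).

To second order in $s$, Eq. (7) bounds the variance of each Fourier component of a local observable by a constant times $L^3$. This completes the proof of (d).

## IV. Surface tension by stress avoidance

**A gap inside each cell.** Call a subset of $V_x$ *large* if it has more than $0.6K$ molecules. Define
$$G_x=\max_{U\subset V_x,\ |U|\le0.6K}\big[\min(|U|,\beta K)-H(U)\big]\ \ge0.$$
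We show that $\langle G_x\rangle=O(\ln K)$ for a suitable absolute constant $\beta>0$.

Fix $U$ with $|U|=uK>0$. In (2), take $t_e=1/u$ inside $U$, $t_e=1/(1+u)$ on the other pairs of the cell, and $t_e=1$ elsewhere. All pairs of the cell have the same $\langle n_e\rangle$, and a fraction at most $u^2$ of them lie in $U$. The exponent in (2) is thus nonpositive. Since $n(V_x)\le6K$,
$$\Pr[n(U)\ge m]\le(1+u)^{6K}(1+1/u)^{-m}.$$

Now sum over the sets of this size. The probability that one of them makes the bracket in $G_x$ reach $t$ is at most
$$2^{-t}\exp\big\{-K[g(u)-\min(u,\beta)\ln(1+1/u)]\big\},$$
where
$$g(u)=-5u\ln u-6(1-u)\ln(1+u)+(1-u)\ln(1-u).$$

The function $ug''(u)=-5+6u(3+u)/(1+u)^2+u/(1-u)$ increases on $(0,1)$, so $g$ is first concave and then convex. Also $g(0)=g(1)=0$ and $g(0.6)>0.03$. Hence $g>0$ on $(0,0.6]$. Since $g\sim5u\ln(1/u)$ near zero, a small $\beta$ makes the square bracket nonnegative on that whole interval. Then $\Pr[G_x\ge t]\le K2^{-t}$, as required.

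Fix a small absolute constant $\gamma<\min(10^{-3},\beta/7)$, subject to one more condition in Section V. Then choose $\varepsilon\le1/600$ so small that $\mu\le\gamma/24$. Let $X_x$ count the bars from $x$ to other cells, and put
$$h_x=\min\{H(P):P\subset V_x\text{ large}\}.$$

We call the ensemble *loose* if $\langle h_x\rangle>\gamma K$, and *saturated* otherwise. A cell is *regular* if $G_x+X_x\le\gamma K$ and, in the saturated case, also $h_x\le2\gamma K$. Each threshold exceeds the corresponding mean by at least $\gamma K/2$. By (7), a cell is regular with probability $1-o(1)$.

For a rigid set $R$, write $R_x=R\cap V_x$. Since $H(R\setminus R_x)\ge0$, we always have $H(R_x)\le X_x+6$. If $x$ is regular and $R_x$ is not large, the definition of $G_x$ then gives
$$|R_x|\le2\gamma K,\qquad H(R_x)\ge|R_x|-G_x. \tag{9}$$

In a regular cell, two large sets with $H\le3\gamma K$ have a large intersection. Indeed, the intersection has more than $0.2K$ molecules and $H\le6\gamma K$. If it were not large, it would have at most $7\gamma K$ molecules.

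Suppose now that the ensemble is saturated and $x$ is regular. By submodularity, the large sets attaining $h_x$ are closed under union and intersection. Likewise, if $R_x$ and $P\subset V_x$ are large and $H(P)\le3\gamma K$, then
$$H(R\cup P)\le6+H(P)-h_x. \tag{10}$$

In every cell, let $P_x$ be the union of the large sets attaining $h_x$, and let $W_x=V_x\setminus P_x$. These sets depend only on bars inside $x$. By (10), a cluster that is large in a regular cell contains $P_x$.

**The mean tension.** We remain in the saturated case. For neighbouring cells define the local quantities
$$S_{xy}=\max_{P\subset V_x\text{ large}}\big[n(P,V_y)-H(P)\big]+h_x-\tfrac12n(V_x,V_y),$$
$$Y_y=G_y+\sum_{v\in V_y}(k_v-1)_+,$$
where $k_v$ counts the bars from $v$ to other cells. We will prove that
$$\langle S_{xy}-Y_y\rangle\ge\varepsilon K/10. \tag{11}$$

Let $K^2D(U,U')$ count the ordered pairs in $U\times U'$ whose members lie in different clusters. Put
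$$D_{xy}=D(V_x,V_y),\qquad a_x=D(P_x,P_x),\qquad a'_x=D_{xx}-a_x.$$
Equation (1) gives $\lambda\langle D_{xx}\rangle\le12$ and $\lambda\langle D_{xy}\rangle=\mu/\varepsilon$.

In a regular cell, the smallest large set attaining $h_x$ contains at least $(3.6-2\gamma)K$ bars. Deleting one of them, $e$, raises $h_x$ by one, and that set still attains the minimum. Both ends of $e$ therefore lie in $P_x(I-e)$. For large $K$, Eq. (1) gives
$$\lambda\langle a_x\rangle\ge7.19,\qquad\lambda\langle a'_x\rangle\le4.81. \tag{12}$$

Choose $P=P_x$ in $S_{xy}$ when $x$ is regular. Using the reflection that exchanges $x$ and $y$, and then (1), we find
$$\langle S_{xy}\rangle+o(K)\ge\tfrac12\langle n(P_x,P_y)-n(W_x,W_y)\rangle=\tfrac12\varepsilon\lambda K\langle Z\rangle,$$
where $Z=D(P_x,P_y)-D(W_x,W_y)$. If both cells are regular, then
$$Z\ge0.25(a_x+a_y)-0.35(a'_x+a'_y)+0.01D_{xy}. \tag{13}$$
There are two cases to check.

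*One cluster is large in both cells.* It contains $P_x$ and $P_y$, so $a_x=a_y=0$. Let $u_x,u_y<0.4$ be the fractions of the two cells outside it. Then $a'_x\ge2u_x(1-u_x)\ge1.2u_x$, and similarly for $y$. Also $Z\ge-0.4(u_x+u_y)$ and $D_{xy}\le u_x+u_y$. These bounds imply (13).

*No cluster is large in both cells.* By (9), a fraction at most $4\gamma$ of the pairs in $V_x\times V_y$ lie in a common cluster. With $p_x=|P_x|/K$ we get
$$Z\ge p_xp_y-4\gamma-(1-p_x)(1-p_y)=p_x+p_y-1-4\gamma.$$
Now $a_x\le p_x^2$, and $p-\frac12\ge\frac14p^2+0.01$ on $[0.6,1]$. Again (13) follows.

If a cell is irregular, (13) fails by at most $2D_{xy}+D_{xx}+D_{yy}$. By (1), $\lambda$ times the mean of this error is at most $C/\varepsilon$ times the probability that deleting some bar leaves $x$ or $y$ irregular. One deletion changes $G_x+X_x$ and $h_x$ by at most one, so this probability is $o(1)$ by (7).

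Combining (12) and (13) now gives $\langle S_{xy}\rangle\ge(0.11\varepsilon+0.005\mu)K-o(K)$.

Finally, $\langle k_v\rangle=6\mu$, and (2) gives $\Pr[k_v=0]\le e^{-6\mu}$. Hence
$$\langle(k_v-1)_+\rangle\le6\mu-1+e^{-6\mu}\le18\mu^2\le0.005\mu.$$
This proves (11).

**The cost of an interface.** In the saturated case, call $x$ *defective* if it or a neighbour is irregular, or if $S_{xy}-Y_y<\varepsilon K/20$ for some neighbour $y$. In the loose case, call $x$ defective if it is irregular or $h_x\le X_x+6$. In both cases, a defect requires one of boundedly many local quantities to deviate from its mean by a fixed multiple of $K$.

For a rigid set $R$, let $\mathcal D$ be the set of cells where $R_x$ is large. Call a set $A$ of cells *admissible* if $\partial A\ne\emptyset$ and each face $(x,y)\in\partial A$ has $x\in\mathcal D$ and $y\notin\mathcal D$. Nothing is assumed away from $\partial A$. Call such a face *sound* if $x$ is not defective, and let $m_A$ count the other faces. We claim that every admissible $A$ satisfies
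$$\frac{\varepsilon K}{30}|\partial A|\le|q(A)|+49Km_A. \tag{14}$$

In the loose case every cell of $\mathcal D$ is defective, and (14) is immediate.

In the saturated case, choose for each sound face a set $P_{xy}$ attaining the maximum in $S_{xy}$. It has $H(P_{xy})\le h_x+X_x\le3\gamma K$. Let $R'$ be the union of $R$ and all these sets. On sets containing $R$, the function $H-6$ is nonnegative and submodular, hence subadditive. By (10),
$$H(R')\le6+\sum_{\rm sound}\big[H(P_{xy})-h_x\big]. \tag{15}$$

For a lower bound, put $U=R\setminus V_A$. Then
$$H(R')\ge H(R'\cap V_A)+H(U)-n(U,V_A).$$
Use $H\ge H_b$, then (4) with $W=V_A\setminus R'$, and then (6). This gives
$$H(R'\cap V_A)\ge q(A)+\sum_{\partial A}\big[b(R'\cap V_x,V_y)-\tfrac12b(V_x,V_y)\big].$$
By (5), a sound face contributes at least $n(P_{xy},V_y)-\frac12n(V_x,V_y)-o(K)$. Any other face contributes at least $-6K$.

Next split $U$ into its parts $R_y$ in the cells adjacent to $A$, and a remainder, whose $H$ is nonnegative. Every bar between two parts, or from $U$ to $V_A$, has an end in one of these $R_y$. Hence
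$$H(U)-n(U,V_A)\ge\sum_y\Big[H(R_y)-\sum_{v\in R_y}k_v\Big].$$
By (9), a term is at least $-Y_y$ if $y$ has a sound face. It is always at least $-X_y\ge-42K$.

Comparing with (15), we obtain
$$6\ge q(A)+\sum_{\rm sound}\big[S_{xy}-Y_y-o(K)\big]-48Km_A,$$
which implies (14) for large $K$.

## V. Rigidity transition by exclusion of interfaces

**Charge against surface.** Partition $\Lambda$ into dyadic cubes $Q$ of sides $\ell=1,2,4,\dots,L/2$, and let $Q^+$ be the parent of $Q$. Call $Q$ *bad* if it is a single defective cell, or if
$$|q(Q)|>10^{-4}\varepsilon K\ell^{7/4}.$$

For disjoint cubes $Q_i$ of sides $\ell_i$,
$$\Pr[\text{all }Q_i\text{ are bad}]\le\prod_i\exp\big(-c\sqrt{K\ell_i}\big), \tag{16}$$
with $c=c(\varepsilon)>0$. To see this, fix for each cube one of its boundedly many reasons for being bad. Then apply Markov's inequality and (7), with $|s_x|$ a small multiple of $K^{-1/2}\ell_i^{-5/4}$ on $Q_i$. Three dimensions are essential here: the exponent $7/4$ lies between the fluctuation exponent $3/2$ and the surface exponent $2$.

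For a set $A$ of cells put $\alpha_Q=|A\cap Q|/|Q|$. Since the total charge vanishes, telescoping gives
$$q(A)=\sum_Q(\alpha_Q-\alpha_{Q^+})\,q(Q).$$
Compare sibling cubes along lattice lines. This bounds $|\alpha_Q-\alpha_{Q^+}|$ by $3\ell^{-2}$ times the number of faces of $\partial A$ inside $Q^+$. The cubes that are not bad therefore contribute at most
$$24\cdot10^{-4}\varepsilon K|\partial A|\sum_\ell\ell^{-1/4}\le\frac{\varepsilon K}{60}|\partial A|.$$

Let $\omega(x)$ be the sum of the sides of the bad cubes whose parent contains $x$. Since $|q(Q)|\le CK\ell^3$, Eq. (14) shows that every admissible $A$ satisfies
$$|\partial A|\le\frac C\varepsilon\sum_{(x,y)\in\partial A}\omega(x). \tag{17}$$

**Heavy sets are rare.** Call a nonempty connected set $T$ of cells *heavy* if $|T|\le K^4\sum_{x\in T}\omega(x)$. Let $\Omega$ consist of the cells within distance $|T|$ of some heavy $T$. It contains all irregular cells. We show that, with high probability,
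$$|T|\le(\ln L)^{11}\ \text{ for every heavy }T,\qquad|\Omega|\le CL^3/K. \tag{18}$$

A bad cube contributes at most $8\ell^4$ to $\sum_T\omega$, and $\sum_\ell1/(2\ell)<1$. So for each heavy $T$ there is a side $\ell$ with $|T|\le16K^4\ell^5m$, where $m\ge1$ counts the bad cubes of that side whose parent meets $T$.

Order these cubes along a walk of length at most $2|T|$ that covers $T$. The distances between successive centres sum to at most $\sigma=m(K\ell)^5$. Call any sequence of $m$ distinct cubes of side $\ell$ with this property a *chain* of size $\sigma$. A chain is bad if all its cubes are.

There are at most $L^3[C(K\ell)^{15}]^m$ such chains, as one sees by weighting a step of length $u$ by $\exp[-u/(K\ell)^5]$. For large $K$, the bounds (16) for these chains therefore sum to at most
$$L^3\exp\big(-\tfrac12cm\sqrt{K\ell}\big). \tag{19}$$
Since $m\sqrt{K\ell}\ge\sigma^{1/10}$, with high probability no bad chain has $\sigma>(\ln L)^{11}$. As $|T|\le\sigma$, this proves the first part of (18).

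On this event, $\Omega$ is covered by balls of radius $3\sigma$ around the first cubes of the bad chains. The Vitali covering lemma gives $|\Omega|\le C\Sigma$, where $\Sigma$ is the largest value of $\sum\sigma^3$ over families of disjoint bad chains with $\sigma\le(\ln L)^{11}$.

Put $t=(\ln L)^{-33}$, so that $e^{t\sigma^3}\le1+2t\sigma^3$ for these chains. Expand the product over the maximizing family, and bound it by the sum over all disjoint families. If $p$ denotes the bound (16) for a chain, then (19) gives
$$\langle e^{t\Sigma}\rangle\le\exp\Big(2t\sum_{\rm chains}\sigma^3p\Big)\le e^{tL^3/K}.$$
Hence $\Pr[\Sigma>2L^3/K]\le e^{-tL^3/K}\to0$, which completes (18).

**Dilute sets cannot be rigid.** With high probability, no set $U$ of $s\ge(\ln L)^2$ molecules has all three of the following properties:

- it has at most $2\gamma K$ molecules in each cell;
- it lies in a connected set of at most $2s$ cells;
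- it has $H(U)\le s/K$.

There are at most $L^3C^s$ choices for the occupation numbers of such a set. Fix them. Let $\hat s_x$ be the total occupation of $x$ and its neighbours. For $v\in U\cap V_x$ put $\tau_v=K/\hat s_x$, so that $1/(14\gamma)\le\tau_v\le K$. The inequality $\binom Kk\le(K/\hat s)^ke^{\hat s}$ leaves at most $e^{7s}\prod_v\tau_v$ choices of $U$.

In (2), take $t_{vv'}=\tau_v+\tau_{v'}$ on the pairs of $U$, and $t_e=1$ elsewhere. Symmetry and the absence of stress give $\langle n_e\rangle\le24/K$, so the right side is at most $e^{24s}$.

The bars inside $U$ form six forests, so they can be oriented with all outdegrees at most six. The total shortfall from six is $H(U)$. If $H(U)\le s/K$, then
$$\prod_et_e^{n_e}\ge K^{-H(U)}\prod_v\tau_v^6\ge e^{-s}\prod_v\tau_v^6.$$
By Markov's inequality, the expected number of such sets is at most $L^3C^s(14\gamma)^{5s}$. This constant $C$ is absolute, so we may choose $\gamma$ to make the bound at most $L^32^{-s}$. Summing over $s$ proves the assertion.

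Call a network *typical* if it satisfies (18) and has no such dilute set. Networks are typical with high probability.

**The two sizes of rigid sets.** Let $R$ be rigid in a typical network. Regard the faces of $\partial\mathcal D$ as closed squares, and call their connected components *contours*. A contour is *short* if it fits in a cube of side $L/2$. It is then the boundary of a set of cells in that cube, its interior.

Flipping membership in $\mathcal D$ on this interior removes the contour, and makes membership constant on the cells touching it. Hence either the interior or its complement is admissible, and the contour obeys (17). The cells touching a contour form a connected set, with at most 18 cells per face. This set is therefore heavy.

Suppose that some contour is not short. Flip $\mathcal D$ on the interiors of all short contours in turn. No remaining contour touches these interiors, so the result is an admissible set bounded by the remaining contours. Since (17) is a sum over faces, one of them obeys it by itself. The cells touching it form a heavy set, contradicting (18) for large $L$.

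All contours are thus short, and their interiors lie in $\Omega$. Consequently $R$ is large either in every cell outside $\Omega$ or in none. In the first case,
$$|R|\ge0.6K(L^3-|\Omega|)\ge0.59N.$$

In the second case, $\mathcal D$ lies in the union of the interiors. Consider the cells that touch a contour, together with those outside $\mathcal D$ that meet $R$. Let $T$ be a connected component of this set. Let $T'$ consist of the cells of $T$ that touch a contour or are irregular. Summing (17) over the contours in $T$ gives
$$|T'|\le\frac C\varepsilon\sum_{x\in T}\omega(x)\le K\sum_{x\in T}\omega(x).$$
If $|T'|\ge|T|/K^3$, then $T$ is heavy.

Otherwise, let $U$ be the part of $R$ in $T\setminus T'$. Then $|U|\ge|T|/2$, and (9) allows at most $2\gamma K$ of its molecules per cell. Every bar from $U$ to $R\setminus U$ ends in $T'$, so
$$H(U)\le6+42K|T'|\le6+84|U|/K^2.$$
The absence of dilute sets forces $|U|<(\ln L)^2$ for large $L$.

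In either event, $|T|\le(\ln L)^{11}$. Add to each component $T$ the cells that it encloses. The resulting sets cover $R$, and any two are either nested or disjoint and nonadjacent. Since $R$ is connected, it lies in one of them. Hence $|R|\le K(\ln L)^{33}$, which proves (a).

**Removing one bar.** In a typical percolating network, two rigid sets of size at least $0.59N$ meet in a rigid set of size at least $0.18N$. By (a), this intersection again has size at least $0.59N$. There is therefore a unique smallest macroscopic rigid set, and it contains at least $3.54N-6$ bars.

Let $e$ be one of these bars. A rigid set of $I-e$ cannot contain both ends of $e$, because $I$ is free of stress. It is therefore rigid in $I$ and does not contain the smallest macroscopic rigid set, so it is small. This proves the first half of (c).

Apply (1) with $g$ the indicator that the network does not percolate. Since $\sum_ez_e\le\frac12\lambda N(1+6\varepsilon)$, we get
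$$3.54\,\Pi_L\le\tfrac12\lambda(1+6\varepsilon)(1-\Pi_L)+o(1)$$
as $L\to\infty$. This gives the upper bound in (b).

**Adding bars.** Let $\mathcal F$ be the set of typical networks that do not percolate. For $I\in\mathcal F$, no cluster is large outside $\Omega$. By (9), $D_{xx}\ge1-2\gamma$ in those cells, so
$$\sum_ez_ed_e\ge\tfrac12\lambda K(1-2\gamma)(L^3-|\Omega|)\ge\frac{6\lambda N}{12.1}. \tag{20}$$

Let $I^{(0)},I^{(1)},\dots$ be the insertion process in (c), and let $\pi$ be the equilibrium law. We have $z_e\pi(I-e)=n_e\pi(I)$ and $|I|\le6N$. Induction using (20) then gives
$$\Pr\big[I^{(0)},\dots,I^{(j-1)}\in\mathcal F,\ I^{(j)}=I\big]\le(12.1/\lambda)^j\,\pi(I).$$

Summing over atypical $I$ shows that the process leaves $\mathcal F$ through an atypical network, within any fixed number of steps, with probability $o(1)$. Summing over all $I$ bounds the probability that the first $j$ networks lie in $\mathcal F$ by $(12.1/\lambda)^j$. Together these prove the second half of (c). Its case $j=0$ is the lower bound in (b).

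**The floppy phase.** We use the orientability theorem of Ref. [16]. It states that a random graph on $K\to\infty$ vertices, with mean degree fixed below $c_*$, has an orientation with outdegrees at most six with probability tending to one. With $\theta_j(\xi)=\Pr[\mathrm{Poisson}(\xi)\ge j]$, the threshold is given by
$$c_*=\frac{\xi}{\theta_6(\xi)},\qquad\frac{\xi\,\theta_6(\xi)}{\theta_7(\xi)}=12,$$
so that $\xi\simeq11.62$ and $c_*\simeq11.929$.

Place independent Poisson numbers of bars in one cell, with mean $11.92/K$ per pair. Only $O(1)$ bars are repeated on average. With probability tending to one as $K\to\infty$, every subset therefore has $H>-0.0005K$.

At mean $11.9/K$ it follows that $h_x>0.003K$ with probability tending to one. Otherwise, adding independent bars of mean $0.02/K$ per pair would put at least $0.0035K$ more bars in a minimizing large set, contradicting the previous bound.

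By (1), our ensemble is stationary under insertion at rates $z_ed_e\le z_e$ and deletion of each bar at rate one. It is thus stochastically dominated by independent Poisson bars of means $z_e$. Since $h_x$ cannot increase when bars are added, the ensemble is loose for $\lambda\le11.9$ and large $K$.

A rigid set can then be large only in defective cells, which lie in $\Omega$. No typical network percolates, and $\Pi_L\to0$. This completes the proof of the theorem. ∎

## VI. Conclusions

We have proved that rejecting stress produces a rigid amorphous phase in a three-dimensional fluid, in equilibrium and in the thermodynamic limit. Macroscopic rigid clusters first appear for $\lambda$ between $11.9$ and $12.1$. At every positive temperature below this window, percolating and non-percolating networks both have positive probability, and the latter probability is of order $1/\lambda$. A few bars convert one kind into the other, as conjectured in Ref. [6].

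The theorem concerns rigid molecules confined to cells, with large $K$ and small $\varepsilon$, and we have not optimized these constants. It does not address relaxation times, and it does not show that $\Pi_L$ converges. It also does not cover the disks of Ref. [3] or the triangular lattice of Ref. [5]. In two dimensions, our bound on the charge fluctuations of a region grows as fast as its perimeter, so those models need a different argument.
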